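\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Bantay-type constraints cannot decide\\ the realizability of modular data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $k$ we construct matrices $S,T$ which satisfy all constraints in $k$ indices that hold in unitary modular tensor categories (UMTCs), but whose fusion rules belong to no fusion category. Five indices suffice for the Verlinde formula, Bantay's trace, the higher Frobenius-Schur indicators, Galois symmetry and the congruence property. We also reduce graph colouring to the realizability problem of modular data. It follows that, under the exponential time hypothesis, no necessary and sufficient criterion can be checked in polynomial time. Both results apply to character tables of finite groups as well.
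\end{abstract}

\section{Introduction}

The question of which matrices $S,T$ are the modular data of a UMTC has been approached by collecting necessary conditions. To the modular relations and the Verlinde formula, Bantay \cite{Ban97} added integrality conditions coming from the traces of self-braidings, which Giorgetti and Rehren \cite{GiRe17} established for all UMTCs. Further conditions come from Galois symmetry, higher indicators, the congruence property and the Cauchy theorem, see \cite{Gan05}, \cite{NgSc10}, \cite{BNRW16}. Such lists underlie the classification of modular data in low rank \cite{NRW23}, \cite{BCPT26}, where the existence of the categories is a separate problem. The closest earlier result known to us is that of Liu and Ding \cite{LiDi26}, who exclude a unitary realization of a candidate of rank twelve by means of an additional obstruction. This leaves open whether a longer list of conditions could be sufficient.

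We give two negative answers. First, no list is sufficient, even an infinite one, if its members use a bounded number of indices at a time (Theorem \ref{thm:width}). This is unconditional, and the counterexamples have fusion rules which cannot be categorified at all. Second, under the exponential time hypothesis, no list of any form is sufficient if it can be checked in polynomial time (Theorem \ref{thm:hard}). The same examples give both conclusions for the problem, going back to Brauer \cite{Bra63}, of recognizing the character tables of finite groups.

\section{Modular data of radical systems}

By a \emph{datum} we mean a finite set $\Delta$ with a distinguished label $0$, together with complex matrices $S,T$ indexed by $\Delta$. Its \emph{rank} is $|\Delta|$. It is \emph{realizable} if it is the modular data of a UMTC, with $0$ labelling the tensor unit. We use the conventions of \cite{GiRe17}, and refer to \cite{EGNO15} for fusion categories.

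Let $p\geq5$ be a prime, $\FF=\FF_p$ and $\zeta=e^{2\pi i/p}$. The spaces $V,A,B,U,E$ below are finite-dimensional over $\FF$. A \emph{trivector} is an alternating trilinear form.

\begin{definition}
A \emph{radical system} $R$ on $V$ is a family of subspaces $R_v\subset V$, $v\in V$, of even codimension, such that
$$v\in R_v,\qquad w\in R_v\iff v\in R_w .$$
Put $d_v=|V/R_v|^{1/2}$. The datum of $R$ has labels $(v,\psi)$, where $v\in V$ and $\psi\in R_v^*$, distinguished label $(0,0)$, and matrices
\begin{equation}\label{eq:ST}
S_{(v,\psi),(w,\varphi)}=
\begin{cases}
\dfrac{d_vd_w}{|V|}\,\zeta^{-\psi(w)-\varphi(v)}& w\in R_v,\\[2mm]
0& w\notin R_v,
\end{cases}
\qquad T=\operatorname{diag}\big(\zeta^{\psi(v)}\big).
\end{equation}
Its rank lies between $|V|$ and $|V|^2$. A trivector $\omega$ on $V$ defines the radical system $R(\omega)_v=\{w:\omega(v,w,\cdot)=0\}$.
\end{definition}

\begin{remark}\label{rmk:fusion}
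Put $\widehat S_{i,j}=S_{i,j}/S_{0,j}$. When $S$ is unitary, the Verlinde formula says that the fusion rules describe the pointwise products of the rows of $\widehat S$. Hence
\begin{equation}\label{eq:action}
(v,\psi)\times(0,\chi)=(v,\psi+\chi|_{R_v}),\qquad\chi\in V^*.
\end{equation}
The labels $(0,\chi)$ form a group $V^*$, in which the stabilizer of $(v,\psi)$ is $R_v^\perp$. If the fusion coefficients are non-negative, evaluation on the columns $(0,\varphi)$ shows that the fusion rules are graded by $v\in V$.
\end{remark}

\begin{proposition}\label{prop:real}
For a radical system $R$ on $V$ the following are equivalent.
\begin{enumerate}[(i)]
\item The datum of $R$ is realizable.
\item $S$ is the $S$-matrix of a modular category over $\CC$, unitary or not, with unit labelled by $0$.
\item $\widehat S$ is the character table of a finite group.
\item $R=R(\omega)$ for a trivector $\omega$ on $V$.
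\end{enumerate}
\end{proposition}

\begin{proof}
We recall three standard facts.

(a) Let a $2$-cocycle on $V$ have commutator $\zeta^{\beta}$, with $\beta$ an alternating form. The character of an irreducible projective representation with this cocycle is non-zero exactly on $\rad\beta$. For the cocycle $\zeta^{\beta/2}$ the irreducible characters are the functions $|V/\rad\beta|^{1/2}\zeta^{\psi}$, $\psi\in(\rad\beta)^*$, extended by zero.

(b) Let $\alpha$ be a normalized $U(1)$-valued $3$-cocycle on $V$. The simple objects of the UMTC $\Z(\Vect_V^\alpha)$ are pairs $(v,\pi)$, where $v\in V$ is the degree and $\pi$ is an irreducible projective character of $V$ for the cocycle
$$\alpha_v(x,y)=\alpha(v,x,y)\,\alpha(x,v,y)^{-1}\alpha(x,y,v).$$
The $S$-matrix has entries $|V|^{-1}\overline{\pi(v')\pi'(v)}$ and the twists are $\pi(v)/\pi(0)$, see \cite{CGR00}. The commutator of $\alpha_v$ is $\zeta^{\omega(v,\cdot,\cdot)}$, where the trivector $\omega$ is given by the antisymmetrization of $\alpha$.

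(c) Suppose that a modular category of Frobenius-Perron dimension $|G|^2$ contains $\Rep(G)$ as a braided fusion subcategory. Then it is braided equivalent to some $\Z(\Vect_G^\alpha)$, with $\Rep(G)$ going to the objects of trivial degree \cite[Thm.~4.64]{DGNO10}.

(iv)$\Rightarrow$(i). The function $\alpha=\zeta^{\omega/6}$ is multiplicative in each variable, hence a cocycle, and $\alpha_v=\zeta^{\omega(v,\cdot,\cdot)/2}$. Now (a) and (b) give (\ref{eq:ST}). The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iv). The dimensions $d_v$ are positive, so they are the Frobenius-Perron dimensions, and the category has dimension $|V|^2$. By (\ref{eq:ST}), the monodromy of the invertible object $(0,\chi)$ with $(v,\psi)$ is $\zeta^{\chi(v)}$. Thus the objects $(0,\chi)$ generate a pointed symmetric category of odd order, which is $\Rep(V)$. By (c) our category is some $\Z(\Vect_V^\alpha)$, and the monodromies show that $(v,\psi)$ has degree $v$. Let $\omega$ be as in (b). By (a), the stabilizer of this object in $V^*$ is $R(\omega)_v^\perp$. Comparison with (\ref{eq:action}) gives $R_v=R(\omega)_v$.

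(iv)$\Rightarrow$(iii). Let $G=V\times V^*$ with product
$$(w,\varphi)(w',\varphi')=\big(w+w',\ \varphi+\varphi'+\tfrac12\omega(\cdot,w,w')\big).$$
The conjugacy class of $(w,\varphi)$ is $\{w\}\times(\varphi+R_w^\perp)$. The representations in which $\varphi\in V^*$ acts as $\zeta^{-\varphi(v)}$ are the projective representations of $V$ for the cocycle $\zeta^{-\omega(v,\cdot,\cdot)/2}$. By (a) the character table is $\widehat S$.

(iii)$\Rightarrow$(iv). Let $G$ be such a group. The column $0$ is positive, so it belongs to the identity. The linear characters $(0,\chi)$ define a homomorphism from $G$ onto $V$ which sends the class $(w,\varphi)$ to $w$. An element of the class $(0,\varphi)$ acts in the representation $(v,\psi)$ as the scalar $\zeta^{-\varphi(v)}$. Hence the kernel is central and is identified with $V^*$. The commutator is then an alternating bilinear map $V\times V\to V^*$, and we put $\omega(v,w,w')=[w,w'](v)$. By (a) and (\ref{eq:ST}), the radical of $\omega(v,\cdot,\cdot)$ is $R_v$. Since it contains $v$, the form $\omega$ is a trivector.
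\end{proof}

The connection between twisted doubles of elementary abelian groups and groups of class two is well known, see \cite{GMN07} for $p=2$. The planes spanned by $v,w$ with $\omega(v,w,\cdot)=0$ are the singular lines studied in \cite{DrSh10}. Modular data do not determine a UMTC \cite{MiSc21}, and the fact that they can miss an alternating cocycle is exploited in \cite{LuTi26}. Our concern is existence, and we shall build radical systems which come from a trivector only locally.

\begin{definition}
Let $\LL$ be a family of subspaces of $B$ of dimension at least two, any two of which intersect in $0$. A space $A$ of alternating bilinear forms on $B$ is \emph{adapted} to $\LL$ if, for linearly independent $b,b'\in B$,
$$a(b,b')=0\ \text{ for all }a\in A\iff b,b'\in L\ \text{ for some }L\in\LL.$$
In this case we put $V=A\oplus B$ and define a trivector $\mu$ on $V$ by
$$\mu\big((a_1,b_1),(a_2,b_2),(a_3,b_3)\big)=a_1(b_2,b_3)+a_2(b_3,b_1)+a_3(b_1,b_2).$$
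Trivectors on $B$ are regarded as trivectors on $V$ through the projection.
\end{definition}

\begin{lemma}\label{lem:glue}
Let $A$ be adapted to $\LL$, and choose a trivector $\eta_L$ on $B$ for each $L\in\LL$. Declare that $(a',b')\in R_{(a,b)}$ in the following two cases only:
\begin{align}
&b,b'\text{ are dependent, and }\ a'(b,\cdot)=a(b',\cdot);\label{eq:dep}\\
&b,b'\in L\text{ are independent, and }\ a'(b,\cdot)=a(b',\cdot)+\eta_L(b,b',\cdot).\label{eq:indep}
\end{align}
Then $R$ is a radical system. For $v=(a,b)$ we have $R_v=R(\mu+\eta_L)_v$ if $b\in L\setminus\{0\}$. For all other $v$ we have $R_v=R(\mu+\eta)_v$ for every trivector $\eta$ on $B$.
\end{lemma}

\begin{proof}
The vector $(a',b')$ lies in $R(\mu+\eta)_{(a,b)}$ exactly when all forms in $A$ vanish on $(b,b')$ and $a'(b,\cdot)=a(b',\cdot)+\eta(b,b',\cdot)$. The last term is zero if $b,b'$ are dependent. This proves the formulas for $R_v$. In particular, $R_v$ contains $v$ and is the radical of an alternating form, so it has even codimension. Both (\ref{eq:dep}) and (\ref{eq:indep}) are symmetric under exchange of the two vectors.
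\end{proof}

Suitable families $\LL$ come from sets defined by quadratic equations. We write $u^2=u\otimes u$.

\begin{lemma}\label{lem:adapted}
Let $H\subset U\otimes U$ be a space of symmetric tensors, and put $X=\{u\neq0:u^2\in H\}$. Let $\dim E\geq2$, let $B$ contain $E\otimes U$, and put $\LL=\{E\otimes u:u\in X\}$. Then the space $A_{\max}$ of all alternating forms on $B$ whose restriction to each $L\in\LL$ vanishes is adapted to $\LL$. It has an adapted subspace of dimension at most $2\dim B$, which can be computed in time $p^{O(\dim B)}$.
\end{lemma}

\begin{proof}
Let $K\subset\Lambda^2B$ be the span of the spaces $\Lambda^2L$, so that $A_{\max}=K^\perp$. Suppose that $0\neq b\wedge b'\in K$. Then $b,b'\in E\otimes U$, and we view them as linear maps $E^*\to U$. Evaluation at $\xi\in E^*$ sends each $L$ into a line. Hence $b(\xi)\wedge b'(\xi)=0$ for every $\xi$.

Assume that $b$ has rank at least two. Outside $\ker b$ we can write $b'(\xi)=\lambda(\xi)b(\xi)$. Whenever $b(\xi),b(\xi')$ are independent we have $\lambda(\xi)=\lambda(\xi+\xi')=\lambda(\xi')$. So $\lambda$ is constant and $b'$ is a multiple of $b$, a contradiction. Thus $b$, and likewise $b'$, has rank one. Choosing $\xi$ outside both kernels shows that $b=\epsilon\otimes u$ and $b'=\epsilon'\otimes u$ for a common $u$. Take $\xi,\xi'$ dual to $\epsilon,\epsilon'$. The map
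$$b_1\wedge b_2\mapsto b_1(\xi)\otimes b_2(\xi')-b_2(\xi)\otimes b_1(\xi')$$
sends $K$ into $H$ and $b\wedge b'$ to $u^2$. So $u\in X$, and $A_{\max}$ is adapted.

There are fewer than $p^{2\dim B}$ planes contained in no $L$. A random element of $A_{\max}$ vanishes on any given one with probability $1/p$. Given a set of such planes, fix the coordinates of the form one at a time, without increasing the conditional expectation of the number of these planes on which it vanishes. This produces a form vanishing on at most a fraction $1/p$ of them. Repeat with the planes that remain. After $2\dim B$ rounds none is left, and the chosen forms span an adapted subspace.
\end{proof}

\section{Applications}

\subsection{On constraints of Bantay type}

The trace formula of \cite{Ban97}, \cite{GiRe17} expresses the trace of the self-braiding of $i$ in the channel $j$ as
$$\tau_{j,i}=\theta_i^{-1}\sum_{r,s}\overline{S_{r,j}}\,S_{s,0}\,N^i_{r,s}\frac{\theta_s^2}{\theta_r^2},
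\qquad N^i_{r,s}=\sum_m\frac{S_{r,m}S_{s,m}\overline{S_{i,m}}}{S_{0,m}},$$
where $\theta_i=T_{i,i}/T_{0,0}$. The resulting constraint is that the numbers $\frac12(N^j_{i,i}\pm\theta_i\theta_j^{-1/2}\tau_{j,i})$ are non-negative integers. It uses five indices. We retain only this feature.

\begin{definition}
An \emph{expression of width $k$} assigns to every datum a function of $(i_1,\ldots,i_k)\in\Delta^k$. The expressions are generated from
$$S_{i_a,i_b},\qquad T_{i_a,i_b},\qquad\delta_{i_a,i_b},\qquad\delta_{i_a,0}\qquad(1\leq a,b\leq k)$$
by two operations:
\begin{enumerate}[(i)]
\item substituting any family $(f_j)_{j\in J}$ of expressions into an arbitrary function $\CC^J\to\CC$;
\item summing an expression over one of the $k$ indices.
\end{enumerate}
A \emph{constraint of width $k$} requires an expression of width $k$ to take all its values in a given subset of $\CC$.
\end{definition}

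\begin{remark}
An index which has been summed over can be used again. Thus every word in $S$ and $T$ has width three, whatever its length. The functions in (i) need not be continuous or computable. They include Galois automorphisms and tests for integrality or positivity. Sums of indicator functions express quantifiers over labels and the multiplicities of the eigenvalues of $T$.

Hence width five covers the modular relations, the congruence property, Galois symmetry, the Cauchy theorem, the Verlinde formula, Bantay's constraints and those on the Frobenius-Schur indicators of all degrees. Any finite list of formulas in the entries of $S$ and $T$, built from sums over labels, has some finite width.
\end{remark}

\begin{theorem}\label{thm:width}
For every $k\geq5$ there are a datum $(S,T)$ and a UMTC $\C$ with the following properties.
\begin{enumerate}[(i)]
\item $(S,T)$ satisfies every constraint of width $k$ satisfied by the modular data of $\C$.
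\item The fusion ring defined by $S$ through the Verlinde formula is not the Grothendieck ring of any fusion category over $\CC$.
\end{enumerate}
In particular, $(S,T)$ is not the modular data of any modular category, and $\widehat S$ is not the character table of any finite group.
\end{theorem}

\begin{proof}
\emph{The construction.} Put $D=12k$ and choose a prime $p>2D(2D+3)^2+1$. Let $U=\FF^{D+1}$, and let $H$ be the space of Hankel matrices $h=(h_{i+j})_{0\leq i,j\leq D}$. The set $X$ of Lemma \ref{lem:adapted} consists of the non-zero multiples of
$$u_\lambda=(1,\lambda,\ldots,\lambda^D)\quad(\lambda\in\FF),\qquad u_\infty=(0,\ldots,0,1).$$
Let $E=\FF^2$ with basis $\epsilon_1,\epsilon_2$, let $B=(E\otimes U)\oplus\FF$, and let $\sigma\in B^*$ be the last coordinate. Put $L_\lambda=E\otimes u_\lambda$ and $A=A_{\max}$. Then $A$ contains $\gamma\wedge\sigma$ for every $\gamma\in B^*$, and $n:=\dim V\leq(2D+3)^2$.

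For a symmetric bilinear form $q$ on $U$, let $\beta_q$ be the alternating form on $B$ which has the last summand in its radical and satisfies
$$\beta_q(\epsilon\otimes u,\epsilon'\otimes u')=\det(\epsilon,\epsilon')\,q(u,u').$$
Let $\eta_q(b_1,b_2,b_3)$ be the cyclic sum of $\beta_q(b_1,b_2)\sigma(b_3)$. Then
\begin{equation}\label{eq:etaq}
\eta_q(\epsilon_1\otimes u_\lambda,\epsilon_2\otimes u_\lambda,\cdot)=q(u_\lambda,u_\lambda)\,\sigma .
\end{equation}
Define a linear automorphism $g_q$ of $V$ by
$$g_q(a,b)=\big(a+\tfrac12\,\beta_q(b,\cdot)\wedge\sigma,\ b\big).$$
Substitution in the definition of $\mu$ gives
\begin{equation}\label{eq:gauge}
g_q^*\mu=\mu+\eta_q .
\end{equation}

Choose $q_0$ with $q_0(u_0,u_0)=1$. Let $R$ be the radical system of Lemma \ref{lem:glue} with $\eta_{L_0}=\eta_{q_0}$ and $\eta_{L_\lambda}=0$ for $\lambda\neq0$. Let $(S,T)$ be its datum, and let $\C$ be a UMTC realizing the datum of $R(\mu)$. By (\ref{eq:indep}) and (\ref{eq:etaq}),
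\begin{equation}\label{eq:defect}
(0,\epsilon_2\otimes u_\lambda)\in R_{(0,\epsilon_1\otimes u_\lambda)}\iff\lambda\neq0 .
\end{equation}

\emph{A locally linear function.} Let $h\in H$ have rank at most $4k$. Its first $4k+1$ columns are dependent, so $h_0,\ldots,h_D$ is the beginning of a linear recurrent sequence of order at most $4k$. Hence there is a rational function $\rho_h\in\FF(z)$, with denominator of degree at most $4k$, whose expansion at infinity is
$$\rho_h(z)=\sum_{j=0}^Dh_jz^{-j-1}+O(z^{-D-2}).$$
A non-zero rational function with denominator of degree at most $12k=D$ vanishes at infinity to order at most $D$. Therefore $\rho_h$ is unique, and $\rho_{h+h'}=\rho_h+\rho_{h'}$ whenever $h$, $h'$ and $h+h'$ all have rank at most $4k$. It follows that
$$t(h):=\Res_{z=0}\rho_h$$
is linear on every subspace of $H$ consisting of matrices of rank at most $4k$. For $h=u_\lambda^2$ we have $\rho_h=(z-\lambda)^{-1}$ if $\lambda\in\FF$, and $\rho_h=0$ if $\lambda=\infty$. Thus
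\begin{equation}\label{eq:t}
t(u_\lambda^2)=\delta_{\lambda,0}.
\end{equation}

Let $W\subset U$ have dimension at most $2k$. Write $WU$ for the span of the tensors $w\otimes u+u\otimes w$ with $w\in W$, $u\in U$. Its elements have rank at most $4k$. Regard $q$ as a linear form on symmetric tensors, and call it \emph{admissible for $W$} if $q=t$ on $H\cap WU$. We shall use the following extension property.

\smallskip
\noindent $(*)$ \emph{If $q$ is admissible for $W$, and $W'\supset W$ has dimension at most $2k$, then some $q'$ is admissible for $W'$ and agrees with $q$ on $WU$.}
\smallskip

\noindent Indeed, the linear forms $q$ on $WU$ and $t$ on $H\cap W'U$ agree on the intersection of their domains, so they have a common extension. Starting from $W=0$, we see in particular that admissible forms always exist.

\emph{Matching the labels.} Let $i=(v,\psi)$, with $v=(a,b)$, be a label of $R$ or of $R(\mu)$. We attach to it a \emph{type} and a vector $y\in E\otimes U$.
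\begin{itemize}
\item If $b\neq0$, the type is $b$, and $y$ is the component of $b$ in $E\otimes U$.
\item If $b=0$, then $R_v=A\oplus\rad a$. The type is $\psi|_A$, and $y$ is determined by $\psi(\gamma\wedge\sigma)=\gamma(y)$ for all $\gamma\in B^*$.
\end{itemize}
Let $U(i)\subset U$ be the smallest subspace with $y\in E\otimes U(i)$. It has dimension at most two and depends only on the type.

Let $i$ be a label of $R$, and let $q$ be admissible for a space containing $U(i)$. If $b\in L_\lambda\setminus\{0\}$, then $u_\lambda\in U(i)$, so $q(u_\lambda,u_\lambda)=\delta_{\lambda,0}$ by (\ref{eq:t}). Hence Lemma \ref{lem:glue} and (\ref{eq:etaq}) give $R_v=R(\mu+\eta_q)_v$ in all cases. By (\ref{eq:gauge}),
$$g_qi:=(g_qv,\ \psi\circ g_q^{-1})$$
is a label of $R(\mu)$. The map $g_q$ fixes $A$ pointwise and preserves the $B$-component. So it gives a bijection from the labels of $R$ of this type to the labels of $R(\mu)$ of the same type.

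Moreover, $g_qi$ depends only on the restriction of $q$ to $U(i)U$. For $b\neq0$, the projection of $R_v$ to $B$ lies in $(E\otimes U(i))\oplus\FF$, so this restriction determines $g_q$ on $R_v$. For $b=0$ we have $g_qv=v$ and
$$\psi\big(g_q^{-1}(a',b')\big)=\psi(a',b')-\tfrac12\beta_q(b',y),$$
which again involves only this restriction.

\emph{Proof of (i).} Let $f$ be an expression of width $k$, and write $f_R$, $f_\mu$ for its evaluations on the two data. We claim that
\begin{equation}\label{eq:match}
f_R(i_1,\ldots,i_k)=f_\mu(g_qi_1,\ldots,g_qi_k)
\end{equation}
whenever $q$ is admissible for $U(i_1)+\cdots+U(i_k)$. For the basic expressions this follows from (\ref{eq:ST}), because a single linear map transports all the vectors, radicals and functionals involved. Substitution in a function preserves (\ref{eq:match}).

Assume (\ref{eq:match}) for $f$ and consider a sum over, say, the last index. The form $q$ is admissible for $W=U(i_1)+\cdots+U(i_{k-1})$. Fix a type, and use $(*)$ to choose one $q'$ which agrees with $q$ on $WU$ and is admissible for $W+U(i)$, for the labels $i$ of this type. Then $g_{q'}i_a=g_qi_a$ for $a<k$, and $g_{q'}$ is a bijection on labels of this type. Hence
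$$\sum_if_R(i_1,\ldots,i_{k-1},i)=\sum_jf_\mu(g_qi_1,\ldots,g_qi_{k-1},j),$$
where $i$ and $j$ run over the labels of the given type. Adding over all types completes the induction.

Every tuple of labels has an admissible form. So every value of $f_R$ is a value of $f_\mu$, which proves (i). In particular, $S$ is unitary and defines a fusion ring.

\emph{Proof of (ii).} Suppose that a fusion category $\F$ has this Grothendieck ring. By Remark \ref{rmk:fusion} it has a faithful grading $\F=\bigoplus_{v\in V}\F_v$, and $\F_0$ is pointed with group $V^*$. We use the following facts from \cite[Sec.~4.1, 5.1, 6]{ENO10}. Each $\F_v$ is an invertible $\F_0$-bimodule category, so left multiplication identifies $\F_0$ with the right module endofunctors of $\F_v$. Moreover, there is a homomorphism $v\mapsto\Phi_v$ from $V$ to the group of classes of braided autoequivalences of $\Z(\F_0)$, such that
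\begin{equation}\label{eq:Phi}
\Phi_v(z)\otimes-\ \cong\ -\otimes z
\end{equation}
as bimodule endofunctors of $\F_v$.

Let $P$ be the abelian group of classes of invertible objects of $\Z(\F_0)$, and let $\pi:P\to V^*$ forget the half-braiding. The kernel of $\pi$ consists of the objects $z_w$, $w\in V$, given by the tensor unit with half-braiding $\chi\mapsto\zeta^{\chi(w)}$. So $|P|$ divides $p^{2n}$. Put
$$c(v,w)=\pi\big(\Phi_v(z_w)\big)\in V^*.$$
This is linear in $w$. By (\ref{eq:Phi}), it vanishes exactly when $-\otimes z_w$ is isomorphic to the identity as a right module functor of $\F_v$. Such an isomorphism is a family of non-zero scalars $s_i$, indexed by the simple objects of $\F_v$, with $s_{i\times\chi}=\zeta^{\chi(w)}s_i$. It exists exactly when the stabilizer $R_v^\perp$ annihilates $w$. Therefore
\begin{equation}\label{eq:c}
c(v,w)=0\iff w\in R_v .
\end{equation}

Choose a basis $v_1,\ldots,v_n$ of $V$, and let $M_j=\Phi_{v_j}-1$, acting on $P$. A $p$-group acts trivially on every composition factor of a module of $p$-power order. Hence every product of $2n$ of the commuting operators $M_j$ is zero. Expanding $\prod_j(1+M_j)^{x_j}$ and applying $\pi$, we see that $c(\sum x_jv_j,w)$ is a polynomial over $\FF$ of degree less than $2n$ in the $x_j$. Here we use $2n<p$ to regard the binomial coefficients as polynomials. Consequently
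$$\lambda\mapsto c\big((0,\epsilon_1\otimes u_\lambda),(0,\epsilon_2\otimes u_\lambda)\big)$$
is a polynomial of degree at most $2nD<p-1$. By (\ref{eq:defect}) and (\ref{eq:c}) it vanishes at all $p-1$ non-zero elements of $\FF$, but not at $0$. This is impossible.
\end{proof}

\begin{remark}
The idea of a single defect which can be moved away from any bounded set of indices is due to Cai, F\"urer and Immerman \cite{CFI92}, in the setting of graphs. The induction proving (\ref{eq:match}) is a form of Hella's bijective game \cite{Hel96}. Such games were applied to finite groups of class two in \cite{BrSc20}.
\end{remark}

\begin{remark}
By Proposition \ref{prop:real}, the fusion ring of $\C$ is also the character ring of a finite group. So Theorem \ref{thm:width} rules out sufficient lists of bounded width for three problems at once: realizing modular data, categorifying fusion rings, and recognizing character tables. See \cite{LPW21} for necessary conditions in the second problem, and \cite{Gag86} for earlier work on the third.
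\end{remark}

\subsection{On the complexity of the realizability problem}

A criterion of unbounded width may still be efficient. For instance, it may ask for the solvability of a large linear system. To exclude such criteria we use the \emph{exponential time hypothesis} (ETH), which states that for some $\delta>0$ no algorithm solves 3-SAT in $n$ variables in time $O(2^{\delta n})$. By the sparsification lemma and the usual reductions \cite{IPZ01}, it implies that $3$-colourability of graphs with $m$ edges and no isolated vertices cannot be decided in time $2^{o(m)}$. Adding two vertices, joined to each other and to all others, gives the same conclusion for $5$-colourability.

\begin{theorem}\label{thm:hard}
Given a graph with $m\geq2$ edges and no isolated vertices, one can compute in time $2^{O(\sqrt m\log m)}$ a radical system over $\FF_5$, together with its datum, which is realizable if and only if the graph is $5$-colourable.

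Hence, assuming ETH, no algorithm decides the realizability of data of rank $r$ in time
$$r^{\,o(\log r/(\log\log r)^2)},$$
even for data of the form (\ref{eq:ST}) with $T^5=1$. The same holds for realizability by arbitrary modular categories, and for the recognition of character tables with $r$ rows.
\end{theorem}

\begin{proof}
Replace each vertex by a sequence of copies, one for each incident edge, and join any two consecutive copies to all vertices of a new $4$-clique. In a $5$-colouring all the copies receive the same colour. We may therefore assume that all degrees are at most $9$, and that the numbers of vertices and of edges are both at most $m$, after multiplying $m$ by a constant. Partition the vertices greedily into ten independent sets, indexed by $c=1,\ldots,10$. Orient the edges, and number them by distinct binary strings of length $\ell=\lceil\log_2m\rceil$.

\emph{The construction.} Let $\FF=\FF_5$ and $s=\lceil\sqrt m\,\rceil$. Let $U$ be a direct sum of \emph{blocks}, each with a fixed basis:
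$$U=\FF o\ \oplus\ \bigoplus_{c=1}^{10}(Y_c\oplus Z_c)\ \oplus\ \bigoplus_{j=1}^{\ell}(Y'_j\oplus Z'_j).$$
The blocks $Y_c,Z_c$ have dimension $s$, and $Y'_j,Z'_j$ have dimension $2s$. The \emph{main part} of $u\in U$ is its component in the unprimed blocks, and $o^*(u)$ is its coefficient at $o$.

To each vertex $x$ in the set $c$ assign a pair $(y_x,z_x)$ of basis vectors of $Y_c$ and $Z_c$, with different pairs for different vertices. For each $j$, assign to each edge $e$ a pair $(y_{j,e},z_{j,e})$ of basis vectors of $Y'_j$ and $Z'_j$, with different pairs for different edges. Take both vectors from the first halves of the bases if the $j$-th digit of $e$ is $0$, and both from the second halves otherwise. For an edge $e$ from $x$ to $x'$ put
$$u_e=o+y_x+z_x+y_{x'}-z_{x'}+\sum_j(y_{j,e}+z_{j,e}).$$

Call the following pairs of blocks \emph{linked}:
$$\{\FF o,Y_c\},\qquad\{\FF o,Z_c\},\qquad\{Y_c,Z_c\},\qquad\{Y'_j,Z'_j\}.$$
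Let $H_0$ consist of the symmetric tensors whose components between linked blocks vanish, and let $H=H_0+\sum_e\FF u_e^2$. Split the set $X$ of Lemma \ref{lem:adapted} into $X_0=\{u\neq0:u^2\in H_0\}$ and its complement $X_1$. The set $X_0$ contains the basis vectors and the sums of two basis vectors from equal or unlinked blocks. So the squares of its elements span $H_0$.

Let $E=\FF^3$ with basis $\epsilon_1,\epsilon_2,\epsilon_3$, and let $B=E\otimes U$. Use Lemma \ref{lem:adapted} to compute an adapted space $A$ with $\dim A\leq2\dim B$. For $L=E\otimes u$, put $\eta_L=0$ if $u\in X_0$. If $u\in X_1$, let $\eta_L$ be any trivector with non-zero restriction to $L$. In that case (\ref{eq:indep}) has no solutions, as one sees by evaluating it at a third basis vector of $L$, so the choice of $\eta_L$ does not matter. Let $R$ be the resulting radical system.

We have $\dim V\leq9\dim U=O(\sqrt m\log m)$. Thus $X$, $R$ and the datum can be computed by enumeration in the stated time. By Proposition \ref{prop:real}, we must show that $R$ comes from a trivector exactly when the graph is $5$-colourable.

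\emph{The set $X_1$.} Let $u\in X_1$, and write $u^2\equiv\sum_e\gamma_eu_e^2$ modulo $H_0$. The component of $u^2$ in $Y'_j\otimes Z'_j$ is $\sum_e\gamma_e\,y_{j,e}\otimes z_{j,e}$. It has rank one and is block diagonal with respect to the halves of the bases. So all edges with $\gamma_e\neq0$ have the same $j$-th digit. As $j$ is arbitrary, there is exactly one such edge $e$.

Put $\lambda=o^*(u)$. The components of $u^2$ involving $o$ show that $\lambda\neq0$, and that the components of $u$ in the blocks $Y_c,Z_c$ are $\gamma_e/\lambda$ times those of $u_e$. The components in $Y_c\otimes Z_c$ then give $\gamma_e=\lambda^2$. We have proved:

\smallskip
\noindent (A) \emph{If $u\in X_1$, then for a unique edge $e$ the main part of $u$ is $\lambda=o^*(u)\neq0$ times that of $u_e$. Its other components are $\lambda_jy_{j,e}$ and $\lambda'_jz_{j,e}$, with $\lambda_j\lambda'_j=\lambda^2$.}
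\smallskip

\noindent We also need the following consequence.

\smallskip
\noindent (B) \emph{No two-dimensional subspace containing $u_e$ lies in $X\cup\{0\}$.}
\smallskip

\noindent Such a subspace would contain some $u'\neq0$ with $o^*(u')=0$. The coefficient of $y_{1,e}\otimes z_{1,e}$ in $(u_e+tu')^2$ is a polynomial in $t$ of degree at most two with constant term $1$. It is therefore non-zero for at least three $t\in\FF$. For these $t$, statement (A) applies to $u_e+tu'$, with the same edge $e$ and with $\lambda=1$. So the main part of $u'$ vanishes, and its other components have the form $\nu_jy_{j,e}$, $\nu'_jz_{j,e}$. Moreover, $(1+t\nu_j)(1+t\nu'_j)=1$ for three values of $t$. This forces $\nu_j=\nu'_j=0$, contradicting $u'\neq0$.

\emph{From a colouring to a trivector.} Let $\kappa$ be a proper colouring with values in $\FF$. Using the dual basis, define the cubic form
$$f=o^*\sum_x\kappa(x)\,y_x^*z_x^*$$
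on $U$, and let $\tilde f$ be the symmetric trilinear form with $\tilde f(u,u,u)=f(u)$. Then $\eta=\det\otimes\tilde f$ is a trivector on $B=E\otimes U$.

The partial derivatives of $f$ are combinations of products of coordinates from two linked blocks. Hence $\tilde f(u,u,\cdot)=0$ for $u\in X_0$, and $\eta(b,b',\cdot)=0$ for $b,b'\in E\otimes u$. For $u\in X_1$, belonging to the edge from $x$ to $x'$, statement (A) gives
$$f(u)=\lambda^3\big(\kappa(x)-\kappa(x')\big)\neq0.$$
So $\eta$ has non-zero restriction to $E\otimes u$. In both cases, replacing $\eta_L$ by $\eta$ leaves the solutions of (\ref{eq:indep}) unchanged. Thus $R=R(\mu+\eta)$.

\emph{From a trivector to a colouring.} Let $R=R(\omega)$, where $\omega$ is now an arbitrary trivector on $V$. Define a cubic form on $U$ by
$$f(u)=\omega(\epsilon_1\otimes u,\epsilon_2\otimes u,\epsilon_3\otimes u),$$
and let $\tilde f$ be its polarization. If $u\in X_0$ and $b,b'\in E\otimes u$, then $(0,b')\in R_{(0,b)}$, so $\omega(b,b',\cdot)=0$. Differentiating $f$ at $u$ gives $\tilde f(u,u,\cdot)=0$. Hence $\tilde f$ vanishes on $H_0\otimes U$.

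It follows that $\tilde f$ can be non-zero on three basis vectors only if their blocks are pairwise linked. The only such triples of blocks are $\{\FF o,Y_c,Z_c\}$. Thus $f=o^*\sum_cF_c$, with $F_c$ a bilinear form on $Y_c\times Z_c$. Put $\kappa(x)=F_c(y_x,z_x)$ for $x$ in the set $c$. The endpoints $x,x'$ of an edge $e$ lie in different sets, so
$$f(u_e)=\kappa(x)-\kappa(x').$$
It remains to prove that $f(u_e)\neq0$.

For $a\in A$ let $\hat a$ be the restriction of $\omega(a,\cdot,\cdot)$ to $B$. For $b\neq0$ put
$$C(b)=\{b':a(b,b')=0\ \ \forall a\in A\},\qquad\hat C(b)=\{b':\hat a(b,b')=0\ \ \forall a\in A\}.$$
By (\ref{eq:dep}), $\omega$ vanishes when two of its arguments lie in $A$. Consequently the maps $a\mapsto a(b,\cdot)$ and $a\mapsto\hat a(b,\cdot)$ have the same kernel, namely $A\cap R_{(0,b)}$. Their images are $C(b)^\perp$ and $\hat C(b)^\perp$. Therefore $\dim\hat C(b)=\dim C(b)$. Since $A$ is adapted, this dimension is three if $b\in E\otimes u$ for some $u\in X$, and one otherwise.

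Take $b=\epsilon_1\otimes u_e$. If $b'\in\hat C(b)$ is independent of $b$, then $\hat C(b')$ contains both $b$ and $b'$. So every non-zero element of $\hat C(b)$ has the form $\epsilon\otimes u$ with $u\in X$. A linear space of tensors of rank at most one which contains $b$ lies in $E\otimes u_e$ or in $\epsilon_1\otimes U$. The second case is excluded by (B). Thus $\hat C(b)=E\otimes u_e$.

Suppose that $f(u_e)=0$, and put $b'=\epsilon_2\otimes u_e$. The linear form $\omega(b,b',\cdot)$ on $B$ then annihilates $\hat C(b)$, so it equals $\hat a'(b,\cdot)$ for some $a'\in A$. For every $(a'',b'')\in V$ we obtain
$$\omega\big((0,b),(a',b'),(a'',b'')\big)=\hat a'(b'',b)+\hat a''(b,b')+\omega(b,b',b'')=0.$$
Hence $(a',b')\in R_{(0,b)}$. But (\ref{eq:indep}) has no solutions for $L=E\otimes u_e$. This contradiction shows that $\kappa$ is a proper colouring.

Finally, the rank of the datum satisfies $\log r=\Theta(\sqrt m\log m)$. An algorithm with the stated running time would decide $5$-colourability in time $2^{o(m)}$. The last assertion of the theorem follows from Proposition \ref{prop:real}.
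\end{proof}

\begin{remark}
The reduction is unconditional, and ETH enters only in the lower bound on the running time. For the data (\ref{eq:ST}), trying all trivectors decides realizability in time $r^{O(\log^2r)}$. So within this family the lower bound cannot be improved beyond a quasi-polynomial one.
\end{remark}

The examples of this section have large rank, and they do not settle the status of any individual candidate in the low-rank tables. They concern criteria meant to hold in all ranks. A complete list of constraints on modular data has to use an unbounded number of indices at a time. Under ETH, moreover, every necessary condition which can be checked in polynomial time is satisfied by infinitely many data that come from no modular category.

\small
\begin{thebibliography}{BNRW16}

\bibitem[Ban97]{Ban97} P.~Bantay, The Frobenius-Schur indicator in conformal field theory, \emph{Phys. Lett. B} 394 (1997).

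\bibitem[BCPT26]{BCPT26} J.~Berean-Dutcher, C.~C\'ordova, J.~Parra-Martinez, R.~Tuddenham, The Anyon Atlas, arXiv:2610.25439.

\bibitem[BNRW16]{BNRW16} P.~Bruillard, S.-H.~Ng, E.~Rowell, Z.~Wang, On classification of modular categories by rank, \emph{Int. Math. Res. Not.} (2016).

\bibitem[Bra63]{Bra63} R.~Brauer, Representations of finite groups, in \emph{Lectures on Modern Mathematics, Vol.~I}, Wiley, 1963.

\bibitem[BrSc20]{BrSc20} J.~Brachter, P.~Schweitzer, On the Weisfeiler-Leman dimension of finite groups, \emph{Proc. LICS} 2020.

\bibitem[CFI92]{CFI92} J.-Y.~Cai, M.~F\"urer, N.~Immerman, An optimal lower bound on the number of variables for graph identification, \emph{Combinatorica} 12 (1992).

\bibitem[CGR00]{CGR00} A.~Coste, T.~Gannon, P.~Ruelle, Finite group modular data, \emph{Nucl. Phys. B} 581 (2000).

\bibitem[DGNO10]{DGNO10} V.~Drinfeld, S.~Gelaki, D.~Nikshych, V.~Ostrik, On braided fusion categories I, \emph{Selecta Math.} 16 (2010).

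\bibitem[DrSh10]{DrSh10} J.~Draisma, R.~Shaw, Singular lines of trilinear forms, \emph{Linear Algebra Appl.} 433 (2010).

\bibitem[EGNO15]{EGNO15} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{Tensor Categories}, Amer. Math. Soc., 2015.

\bibitem[ENO10]{ENO10} P.~Etingof, D.~Nikshych, V.~Ostrik, Fusion categories and homotopy theory, \emph{Quantum Topol.} 1 (2010).

\bibitem[Gag86]{Gag86} S.~M.~Gagola, Jr., Formal character tables, \emph{Michigan Math. J.} 33 (1986).

\bibitem[Gan05]{Gan05} T.~Gannon, Modular data: the algebraic combinatorics of conformal field theory, \emph{J. Algebraic Combin.} 22 (2005).

\bibitem[GiRe17]{GiRe17} L.~Giorgetti, K.-H.~Rehren, Bantay's trace in unitary modular tensor categories, \emph{Adv. Math.} 319 (2017).

\bibitem[GMN07]{GMN07} C.~Goff, G.~Mason, S.-H.~Ng, On the gauge equivalence of twisted quantum doubles of elementary abelian and extra-special 2-groups, \emph{J. Algebra} 312 (2007).

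\bibitem[Hel96]{Hel96} L.~Hella, Logical hierarchies in PTIME, \emph{Inform. and Comput.} 129 (1996).

\bibitem[IPZ01]{IPZ01} R.~Impagliazzo, R.~Paturi, F.~Zane, Which problems have strongly exponential complexity?, \emph{J. Comput. System Sci.} 63 (2001).

\bibitem[LiDi26]{LiDi26} J.~Liu, X.~Ding, A multiplicative Horn obstruction to the unitary categorification of a rank-twelve modular datum, arXiv:2610.15792.

\bibitem[LPW21]{LPW21} Z.~Liu, S.~Palcoux, J.~Wu, Fusion bialgebras and Fourier analysis, \emph{Adv. Math.} 390 (2021).

\bibitem[LuTi26]{LuTi26} R.~Luo, J.~Tian, Inequivalent modular tensor categories with identical $S$, $T$ and $W$, arXiv:2609.33231.

\bibitem[MiSc21]{MiSc21} M.~Mignard, P.~Schauenburg, Modular categories are not determined by their modular data, \emph{Lett. Math. Phys.} 111 (2021).

\bibitem[NgSc10]{NgSc10} S.-H.~Ng, P.~Schauenburg, Congruence subgroups and generalized Frobenius-Schur indicators, \emph{Comm. Math. Phys.} 300 (2010).

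\bibitem[NRW23]{NRW23} S.-H.~Ng, E.~Rowell, X.-G.~Wen, Classification of modular data up to rank 12, arXiv:2308.09670.

\end{thebibliography}

\end{document}
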